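\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{MP}{Mostow--Prasad rigidity}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\wt}{\widetilde}

\title{A direct approach to the rigidity of encircled tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rigidity theorem of Thistlethwaite and Tsvietkova for encircled tangles is
proved without deformation theory and without the label equations. The scale
factor that appears in the theorem is identified as a ratio of cusp shapes.
\end{abstract}

\maketitle

\section{Overview}

Our aim is to give a simpler proof of a rigidity theorem from \cite{TT}. In that
paper a hyperbolic structure is recorded by complex \emph{labels} on the edges
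and crossings of a diagram, and the theorem concerns the labels of the following
tangles.

\begin{defn}
An \emph{encircled tangle} $(B,T)$ has a diagram consisting of a four-ended
tangle $U$ and a circle $C$ that surrounds $U$, passing alternately over and
under its ends. The labels at the four crossings of $C$ and on the inner sides
of the four edges of $C$ are the \emph{boundary labels}. All other labels inside
$C$ are \emph{interior labels}.
\end{defn}

The theorem (\cite[\S7]{TT}, referred to there as Theorem~7.3) says that when
one complete hyperbolic structure on $B-T$ is replaced by another, the interior
labels stay fixed and the boundary labels are all multiplied by the same number
$k\neq0$. The proof in \cite{TT}, which is the only one we know of, is a
dimension count. The label equations are invariant under such a rescaling.
Theorems of Bers and Marden show that the structures form a connected, smooth,
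open subset of a complex curve of solutions, so the rescaling must account for
all of them. A crossingless $U$ is treated separately.

That proof is followed in \cite{TT} by a heuristic explanation, based on a
twice-punctured disk spanning $C$. Our observation is that there are \emph{two}
such disks, one above $U$ and one below, and that the piece between them is
rigid. This piece contains the longitude of $C$ but not its meridian. Labels are
measured in units of meridians, and $k$ merely records the change of unit on
$C$. We use no equations in the labels, no information about the space of
structures, and only one substantial theorem.

\begin{MP}[\cite{Mostow,Prasad}]
Every isomorphism between two torsion-free discrete groups of isometries of
$\HH$ of finite covolume is conjugation by an isometry of $\HH$.
\end{MP}

The tools are not new. Lemma~\ref{pants} is the calculation behind Adams's
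theorem on thrice-punctured spheres and belted sums \cite{Adams}. The separation
argument in Lemma~\ref{halfspaces} parallels the proof of Theorem~I of
\cite{KMS}, and Proposition~\ref{rigid} is a uniqueness statement of the same
kind as Theorem~III of that paper, which rests on Marden's isomorphism theorem.
Doubling along a geodesic boundary is a standard device; see for instance
\cite{FP}. Our description of the labels is close to that of \cite{NT}.

\section{Edge and crossing labels}

Orient $T$, let $\nu$ be a closed tubular neighbourhood of $T$, and give
$X=\operatorname{int}B-T$ the orientation of $B$.

\begin{defn}
A \emph{complete hyperbolic structure} on $B-T$ is a complete hyperbolic metric
on $X$ in which each component of $\nu\cap X$ is a cusp. That is, it is the
quotient of a horoball, with the radii of $\nu$ lifting to geodesic rays aimed
at the centre. We write $\mathcal T$ for the set of these structures.
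\end{defn}

\begin{note}
The Teichm\"uller space considered in \cite{TT} consists of those structures
that are geometrically finite and have no further cusps. We shall not need
either restriction.
\end{note}

A structure identifies the universal cover $\wt X$ with $\HH$, preserving
orientation, and gives a holonomy representation $\rho$ of the covering group
into $\mathrm{PSL}_2(\mathbb C)$. We omit $\rho$ from the notation when only one
structure is in play. The components $p,q,\dots$ of the preimage of $\nu\cap X$
become disjoint horoballs, with distinct centres $z_p,z_q,\dots$. Each $p$ has a
meridian $m_p$ in the covering group, oriented by the right-hand rule, and $m_p$
is a parabolic fixing $z_p$. The \emph{chart} at $p$ is the M\"obius function
$\xi_p$, unique up to an additive constant, such that
\[
\xi_p(z_p)=\infty,\qquad \xi_p\circ m_p=\xi_p+1 .
\]

At each crossing a vertical \emph{crossing arc} joins the two strands. A lift of
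it joins two horoballs $p,q$. For the labels to be defined we must have
$p\neq q$; this holds for the taut diagrams of \cite{TT}, and it is all that we
assume. Along each side of an edge, an arc of $\partial\nu$ joins two crossing
arcs. Lifting these three arcs together gives horoballs $q,p,r$, listed in the
direction of the edge. The \emph{crossing label} $w$ and the \emph{edge label}
$u$ are, respectively,
\begin{equation}\label{labels}
w=-\bigl(\xi_p-\xi_p(z_q)\bigr)\bigl(\xi_q-\xi_q(z_p)\bigr),
\qquad
u=\xi_p(z_r)-\xi_p(z_q).
\end{equation}
The product is a constant, since each factor has its pole at the zero of the
other. Neither label changes when $\rho$ is conjugated in
$\mathrm{PSL}_2(\mathbb C)$.

To recognize these as the labels of \cite[\S3]{TT}, take $z_p=\infty$, $z_q=0$
and $\xi_p=z$. Then $u$ is the translation, on the horosphere at height $1$,
from the geodesic ending at $z_q$ to the one ending at $z_r$. Also $\xi_q=-w/z$
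up to a constant. Hence the horosphere about $z_q$ on which the meridian has
length $1$ has diameter $|w|$, and the meridional direction at its top is that
of $-w$. These are the definitions of \cite{TT}, where the complex plane is
viewed from below. Viewing it from above would conjugate every label, which
affects nothing in what follows.

Finally, let $p$ be a horoball covering the cusp of $C$, and let $\lambda_p$ be
the longitude of $C$ at $p$. The \emph{cusp shape} of $C$ is the number
$\tau\neq0$, independent of $p$, for which $\xi_p\circ\lambda_p=\xi_p+\tau$.

\section{The geometry inside the encircling curve}

Let $C$ lie flat in the projection plane, bounding a disk $\Delta$, so that it
is the ends of $U$ that rise and dip. Thicken $\Delta$ to a ball
$B'=\Delta\times[-1,1]\subset\operatorname{int}B$ containing all of $T$ that
projects into $\Delta$. Two ends of $U$ leave $B'$ above $C$, and two leave
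below. Thus
\[
N=B'-T
\]
is bounded by two thrice-punctured spheres $S_+$ and $S_-$, each having one
puncture along $C$. All the arcs that define interior and boundary labels lie in
$N$.

We choose $\nu$ so that $N\cap\nu$ is a union of radii. Given a structure, we
may assume after an isotopy that the disjoint curves $S_\pm\cap\partial\nu$ are
Euclidean geodesics. Then $S_\pm\cap\nu$ lifts to vertical half-planes in the
horoballs. Moreover $N$ has finite volume, being the union of a compact set and
the parts of the cusps lying over the compact set $N\cap\partial\nu$.

Fix a component $\wt N$ of the preimage of $N$ in $\wt X$, and let $G$ be its
stabilizer. We call the boundary components $\wt S_j$ of $\wt N$ \emph{walls}.
The group $G$ permutes them in two orbits, one over $S_+$ and one over $S_-$.
Let $F_j\subset G$ be the stabilizer of $\wt S_j$. Since $\wt X$ is simply
connected, each wall separates it, and $\wt X-\wt N$ is a disjoint union of open
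sets $W_j$, where $W_j$ is the far side of $\wt S_j$. None of these objects
depends on the structure.

The group $F_j$ is generated by loops $a,b$ around the two punctures made by
$U$. We may choose them so that $ab$ or $ba$ is the longitude
$\lambda=\lambda_p$ at a horoball $p$ over $C$ that meets $\wt S_j$.

\begin{lemma}\label{pants}
After conjugation in $\mathrm{PSL}_2(\mathbb C)$,
\begin{equation}\label{normal}
\lambda=\begin{bmatrix}1&2\\0&1\end{bmatrix},\qquad
a=\begin{bmatrix}1&0\\2&1\end{bmatrix}.
\end{equation}
Thus $F_j$ is conjugate to the level two congruence subgroup $\Gamma(2)$ of
$\mathrm{PSL}_2(\mathbb Z)$. It preserves a unique plane $\Pi_j$, and
$\Pi_j/F_j$ has area $2\pi$.
\end{lemma}

\begin{proof}
The parabolics $\lambda$ and $a$ fix the centres of different horoballs. We can
therefore arrange that $\lambda$ is as stated and
$a=\left[\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right]$ with $c\ne0$. The
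parabolic $b$ is $a^{-1}\lambda$ or $\lambda a^{-1}$, so its trace is
$2-2c=\pm2$. Hence $c=2$, and we have the standard generators of $\Gamma(2)$.
\end{proof}

Next we replace the walls by the planes $\Pi_j$.

\begin{lemma}\label{halfspaces}
The planes $\Pi_j$ bound pairwise disjoint open half-spaces $H_j$, permuted by
$G$ in the same way as the walls. If $K=\HH-\bigcup_jH_j$, then $K/G$ has finite
volume. In the coordinates \eqref{normal}, $H_j$ is the same half-space for
every structure.
\end{lemma}

\begin{proof}
Let $t_j$ be signed distance from $\Pi_j$. It is invariant under $F_j$, so its
restriction to $\wt S_j$ descends to $S_+$ or $S_-$. It is bounded near each
puncture, because there the wall is a vertical half-plane parallel to $\Pi_j$
(both are invariant under the same parabolic). The rest of $S_\pm$ is compact.
So there is a number $d>0$ with $|t_j|\le d$ on $\wt S_j$ for all $j$.

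Use the coordinates \eqref{normal}. The wall $\wt S_j$ meets the horoball $p$ at
$\infty$ in just one half-plane, since $S_\pm$ has one puncture along $C$ and
the stabilizer of $\infty$ in $\Gamma(2)$ is $\langle\lambda\rangle$. A
horizontal line in $p$ perpendicular to this half-plane therefore crosses
$\wt S_j$ exactly once, and $t_j$ runs from $-\infty$ to $+\infty$ along it.
Hence the connected sets $\{t_j>d\}$ and $\{t_j<-d\}$ lie on opposite sides of
$\wt S_j$. Choose the sign of $t_j$ so that
\begin{equation}\label{sandwich}
\{t_j>d\}\ \subset\ W_j\ \subset\ \{t_j\ge-d\},
\end{equation}
and put $H_j=\{t_j>0\}$. This choice is $G$-equivariant. Whether $H_j$ is
$\{\operatorname{Im}z>0\}$ or $\{\operatorname{Im}z<0\}$ depends only on whether
$N$ lies to the left or to the right of the longitude $S_\pm\cap\partial\nu$ on
the oriented cusp torus of $C$. It is therefore independent of the structure.

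If $H_i$ and $H_j$ meet, then so do their open disks at infinity. Near a common
point of these disks both $t_i$ and $t_j$ exceed $d$. By \eqref{sandwich}, $W_i$
then meets $W_j$, so $i=j$.

Lastly, a point of $K$ outside $\wt N$ lies in some $W_j$, and hence in the slab
$\{-d\le t_j\le0\}$. There are two orbits of slabs, so
\[
\operatorname{vol}(K/G)\ \le\
\operatorname{vol}(N)+2\cdot2\pi\int_0^d\cosh^2t\,dt\ <\ \infty. \qedhere
\]
\end{proof}

\begin{prop}\label{rigid}
The holonomies $\rho_1,\rho_2$ of any two structures agree on $G$, after
conjugation in $\mathrm{PSL}_2(\mathbb C)$.
\end{prop}

\begin{proof}
Fix a wall $\wt S_j$ and put both holonomies in the form \eqref{normal}, so that
they agree on $F_j$. If $G=F_j$ we are done. Otherwise there are at least three
walls, so no two of the disjoint half-spaces $H_i$ are complementary, and the
planes $\Pi_i$ are pairwise disjoint. They are also locally finite, as is any
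family of planes bounding disjoint half-spaces.

Thus, in either structure, $K/G$ is a complete hyperbolic manifold of finite
volume with fundamental group $G$. Its boundary is totally geodesic and consists
of two surfaces $\Pi_i/F_i$, one for each orbit of walls. Its double is complete,
has finite volume and has no boundary. By van Kampen's theorem, the fundamental
group of the double is determined by $G$ and the two subgroups $F_i$, so it is
the same for both structures. Mostow--Prasad rigidity now gives an isometry $A$
with $\rho_2=A\rho_1A^{-1}$ on $G$.

Since $A$ commutes with $\Gamma(2)$, it is the identity or the reflection in
$\Pi_j$. It carries each plane $\Pi_i$ of the first structure to the plane
$\Pi_i$ of the second. It therefore carries $H_j$ to $H_j$, this being the side
of $\Pi_j$ that contains no other $\Pi_i$. By the last assertion of
Lemma~\ref{halfspaces}, $A$ is the identity.
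\end{proof}

\section{Labels on encircled tangles}

We can now prove the rigidity theorem, with an explicit value for the scale
factor.

\begin{thm}\label{main}
Let $(B,T)$ be an encircled tangle.
\begin{enumerate}
\item[(i)] The interior labels take the same values at all points of
$\mathcal T$.
\item[(ii)] If $C$ has cusp shapes $\tau_1,\tau_2$ in two structures, then every
boundary label in the second structure is $k=\tau_2/\tau_1$ times the
corresponding label in the first.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{rigid} we may assume that the two holonomies agree on $G$.
The arcs defining the labels in question lie in $N$, so we may lift them to
$\wt N$. Then \eqref{labels} involves only horoballs $p$ that meet $\wt N$.

If $p$ does not lie over $C$, then $N$ contains a meridian of its cusp, and
$m_p\in G$. So $z_p$ and $\xi_p$, which are determined by $m_p$, are the same in
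both structures. If $p$ lies over $C$, then $N$ contains a longitude of its
cusp, and $\lambda_p\in G$. So $z_p$ and $\xi_p/\tau$, which are determined by
$\lambda_p$, are the same in both structures.

In passing from the first structure to the second, then, no centre moves, the
charts over $C$ are multiplied by $k$, and the other charts are unchanged. In
\eqref{labels}, an interior label uses no chart over $C$. A boundary label uses
exactly one, and is linear in it.
\end{proof}

The normal form \eqref{normal} also yields the companion result of \cite{TT}
(referred to there as Theorem~7.4). It is proved in that paper for alternating
tangles, with the remark that this hypothesis can be removed.

\begin{thm}
Let $(B,T)$ be an encircled tangle, with any complete hyperbolic structure.
\begin{enumerate}
\item[(i)] A crossing of $C$ with sign $\epsilon=\pm1$ has label
$-\epsilon\tau/4$.
\item[(ii)] If $u_1,\dots,u_4$ are the boundary edge labels in cyclic order,
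then any two consecutive ones have sum $\tau/2$. In particular $u_1=u_3$ and
$u_2=u_4$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\gamma$ be a crossing arc at $C$, of sign $\epsilon$, and let $\gamma'$ be
the opposite one. Both lie on the same surface $S_\pm$. Let $\sigma$ be either
of the two arcs of $S_\pm\cap\partial\nu$ that join them along $C$. Base the
loops $a,b$ of Lemma~\ref{pants} on $\sigma$, and let them reach their punctures
along $\gamma$ and $\gamma'$. In the coordinates \eqref{normal} we have
$\xi_p=\tau z/2$. The lift of $\gamma$ ends on a horoball $q$ centred at $0$,
and the lift of $\gamma'$ on a horoball centred at the fixed point $\pm1$ of
$b$.

The strand at $\gamma$ pierces the disk spanning $C$ with sign $\epsilon$, so
$a=m_q^{\,\epsilon}$. Since $a$ adds $2$ to $1/z$, we have
$\xi_q=\epsilon/(2z)$, and \eqref{labels} gives (i).

The sum of the two edge labels alongside $\sigma$ telescopes to
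$\pm(\xi_p(1)-\xi_p(0))=\pm\tau/2$. The same holds for the other two edge
labels, and all four add up to $\tau\ne0$. Both sums are therefore $\tau/2$,
which proves (ii).
\end{proof}

\section{Epilogue}

The question of which factors $k$ lead from a given structure to another point
of $\mathcal T$ is left open in \cite{TT}. Theorem~\ref{main} turns it into the
question of which cusp shapes $C$ can have. We have not attempted to answer it
here.

\begin{thebibliography}{99}

\bibitem[Adams, 1985]{Adams}
Adams, C. (1985).
Thrice-punctured spheres in hyperbolic 3-manifolds.
\emph{Trans. Amer. Math. Soc.}, 287: 645--656.

\bibitem[Frigerio and Petronio, 2004]{FP}
Frigerio, R. and Petronio, C. (2004).
Construction and recognition of hyperbolic 3-manifolds with geodesic boundary.
\emph{Trans. Amer. Math. Soc.}, 356: 3243--3282.

\bibitem[Keen, Maskit and Series, 1993]{KMS}
Keen, L., Maskit, B. and Series, C. (1993).
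Geometric finiteness and uniqueness for Kleinian groups with circle packing
limit sets.
\emph{J. Reine Angew. Math.}, 436: 209--219.

\bibitem[Mostow, 1968]{Mostow}
Mostow, G.D. (1968).
Quasi-conformal mappings in $n$-space and the rigidity of hyperbolic space
forms.
\emph{Publ. Math. IH\'ES}, 34: 53--104.

\bibitem[Neumann and Tsvietkova, 2016]{NT}
Neumann, W.D. and Tsvietkova, A. (2016).
Intercusp geodesics and the invariant trace field of hyperbolic 3-manifolds.
\emph{Proc. Amer. Math. Soc.}, 144: 887--896.

\bibitem[Prasad, 1973]{Prasad}
Prasad, G. (1973).
Strong rigidity of $\mathbb Q$-rank 1 lattices.
\emph{Invent. Math.}, 21: 255--286.

\bibitem[Thistlethwaite and Tsvietkova, 2014]{TT}
Thistlethwaite, M. and Tsvietkova, A. (2014).
An alternative approach to hyperbolic structures on link complements.
\emph{Algebr. Geom. Topol.}, 14: 1307--1337. arXiv:1108.0510.

\end{thebibliography}

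\end{document}
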